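\documentclass[11pt]{amsart}
\usepackage{mathptmx, amssymb, enumerate, mathtools, amsthm}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\fraka}{{\mathfrak{a}}}
\newcommand{\frakb}{{\mathfrak{b}}}
\newcommand{\frakc}{{\mathfrak{c}}}
\newcommand{\frakp}{{\mathfrak{p}}}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{setup}[thm]{Setup}

\begin{document}
\title[Powers of the generic link of maximal minors]{Powers of the generic link of maximal minors:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J$ be the generic link of the ideal of maximal minors of a generic matrix over any field. Pandey and Varbaro proved that the symbolic powers of $J$ are its ordinary powers, and that the same holds for a squarefree initial ideal of $J$. We give a short and elementary proof of both statements. A comparison of Hilbert series reduces them to a statement about a link of monomial ideals. We settle that statement by factoring monomials explicitly, using a poset which splits into two antichains.
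\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Given an unmixed ideal $I$ of height $g$ in a polynomial ring, and an ideal $\fraka\subsetneq I$ generated by a regular sequence of length $g$, the ideal
\[J=\fraka:I\]
is called a \textit{link} of $I$. Peskine and Szpiro \cite{PS74} showed that $J$ is Cohen--Macaulay whenever $I$ is, and that $J/\fraka$ is then the canonical module of the ring defined by $I$. When the regular sequence consists of combinations of the generators of $I$ with indeterminate coefficients, $J$ is the \textit{generic link}, a construction central to the work of Huneke and Ulrich \cite{HU85, HU87}.

Let $I$ be the ideal of maximal minors of a generic matrix over an arbitrary field, and let $J$ be its generic link. The purpose of this note is to give a simple proof of the following two theorems of Pandey and Varbaro \cite[Corollary 4.10, Theorem 4.9]{PV}.

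\begin{thm*}[Corollary \ref{cor:main}]
One has $J^{(\ell)}=J^\ell$ for every $\ell\geq 1$.
\end{thm*}

\begin{thm*}[Theorems \ref{thm:initial} and \ref{thm:main}]
With the term order of Setup \ref{setup:minors}, the ideal $\ini(J)$ is squarefree, and $\ini(J)^{(\ell)}=\ini(J)^\ell$ for every $\ell\geq 1$.
\end{thm*}

The proof in \cite{PV}, which is the only earlier one we know, has three stages. First, $\ini(J)$ is shown to be squarefree by means of $F$-purity, reduction modulo $p$, and a theorem of Koley and Varbaro \cite{KV}. Next, its generators are found by computing its Betti numbers, which uses a mapping cone and the theorem of Conca and Varbaro on squarefree degenerations \cite{CV}. Finally, a criterion of Monta\~no and N\'u\~nez-Betancourt \cite{MN} is verified through a straightening law and a case analysis of products of an odd number of generators. A containment due to Sullivant \cite{Su} carries the conclusion back to $J$.

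We keep the term order, which comes from \cite{Pa}, and the plan of degenerating $J$, but we need none of the tools just listed. The difference is that we work with the \textit{minimal primes} of $\ini(J)$, which are easy to list, and obtain the generators only as a by-product. Apart from textbook commutative algebra, the one result we quote is the classical fact that the maximal minors form a Gr\"obner basis.

In Section \ref{sec:links}, we compare $J^\ell$ with $\fraka^\ell:I^\ell$, an ideal which never has embedded primes. Two computations of Hilbert series show that these ideals agree as soon as their monomial counterparts do (Proposition \ref{prop:reduction}). The behavior of Hilbert series under linkage goes back to \cite{PS74}; it was used to identify initial ideals, in a different setting, by Gorla, Migliore, and Nagel \cite{GMN}.

In Section \ref{sec:primes}, we list the minimal primes of $\ini(J)$. They are the minimal primes of $\ini(\fraka)$ which do not contain $\ini(I)$. The facts about $\ini(I)$ needed here are known from the work of Ene, Herzog, and Mohammadi \cite{EHM} and of Fl{\o}ystad, Greve, and Herzog \cite{FGH}, and we include their short proofs.

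Section \ref{sec:powers} contains the main new observation. Dividing a monomial by a generator of $\ini(\fraka)$ lowers its order along every minimal prime of $\ini(J)$ by exactly one. When no such division is possible, the conditions for lying in a symbolic power come down to those for the vertex covers of a \textit{bipartite} graph. Such covers decompose, by a result of Gitler, Reyes, and Villarreal \cite{GRV} (see also \cite[\S 5]{HHT}), and we write the decomposition down.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Degenerating the powers of a link}\label{sec:links}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $S$ be a standard graded polynomial ring in $N$ variables over a field $K$, with a fixed term order. We use the following standard facts about homogeneous ideals $U,V\subset S$; see \cite[Chapter 1]{BCRV}. The ideals $U$ and $\ini(U)$ have the same Hilbert series. If $U\subset V$ and $\ini(U)=\ini(V)$, then $U=V$. If $S/\ini(U)$ is Cohen--Macaulay, then so is $S/U$. Finally, $\ini(U)\ini(V)\subset\ini(UV)$, and hence $\ini(U:V)\subset\ini(U):\ini(V)$.

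\begin{defn}
The $\ell$th \emph{symbolic power} of $U$ is $U^{(\ell)}=\bigcap_{\frakp}(U^\ell S_\frakp\cap S)$, where $\frakp$ runs over the minimal primes of $U$. Thus $U^{(\ell)}=U^\ell$ exactly when $U^\ell$ has no embedded primes.
\end{defn}

\begin{setup}\label{setup:general}
Let $I\subset S$ be a homogeneous ideal of height $g>0$. Let $a_1,\dots,a_g\in I$ be forms whose leading monomials $b_1,\dots,b_g$ are pairwise coprime. Put
\[\fraka=(a_1,\dots,a_g),\quad J=\fraka:I,\qquad \frakb=(b_1,\dots,b_g),\quad M=\ini(I),\quad L=\frakb:M.\]
\end{setup}

By Buchberger's criterion, $\ini(\fraka)=\frakb$. So $\fraka$ and $\frakb$ are both complete intersections of height $g$, with generators of the same degrees.

\begin{lem}\label{lem:hilbert}
In Setup \ref{setup:general}, the following hold.
\begin{enumerate}[\quad\rm(1)]
\item For all $\ell\geq1$, we have $\ini(\fraka^\ell)=\frakb^\ell$, and every associated prime of $S/\fraka^\ell$ has height $g$.
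\item If $S/M$ is Cohen--Macaulay, then $\ini(J)=L$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Each $\fraka^k/\fraka^{k+1}$ is a free $S/\fraka$-module, with basis the monomials of degree $k$ in $a_1,\dots,a_g$. This gives the claim on associated primes. The same description holds for $\frakb$, so $\fraka^\ell$ and $\frakb^\ell$ have equal Hilbert series. The inclusion $\frakb^\ell\subset\ini(\fraka^\ell)$ is therefore an equality.

(2) Let $(\frakc,H)$ be either of the pairs $(\fraka,I)$ and $(\frakb,M)$, and let $d=\sum_j\deg a_j$. In both cases $S/H$ is Cohen--Macaulay of codimension $g$, with the same Hilbert series $h(t)/(1-t)^N$. We have
\[(\frakc:H)/\frakc\;\cong\;\Hom_S(S/H,S/\frakc)\;\cong\;\Ext^g_S(S/H,S)(-d).\]
The dual of the minimal free resolution of $S/H$ resolves $\Ext^g_S(S/H,S)$. So the displayed module has Hilbert series $(-1)^gt^dh(t^{-1})/(1-t)^N$ in both cases. It follows that $J$ and $L$ have equal Hilbert series, and the inclusion $\ini(J)\subset L$ is an equality.
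\end{proof}

\begin{prop}\label{prop:reduction}
In Setup \ref{setup:general}, suppose that $S/M$ is Cohen--Macaulay and that $\frakb^\ell:M^\ell\subset L^\ell$ for a given $\ell\geq1$. Then
\[J^{(\ell)}=J^\ell=\fraka^\ell:I^\ell\qquad\text{and}\qquad\ini(J^\ell)=\ini(J)^\ell.\]
\end{prop}

\begin{proof}
Since $IJ\subset\fraka$, we have $J^\ell\subset\fraka^\ell:I^\ell$. By Lemma \ref{lem:hilbert},
\[L^\ell=\ini(J)^\ell\;\subset\;\ini(J^\ell)\;\subset\;\ini(\fraka^\ell:I^\ell)\;\subset\;\frakb^\ell:M^\ell\;\subset\;L^\ell.\]
So equality holds throughout, and $J^\ell=\fraka^\ell:I^\ell$. Multiplication by the generators of $I^\ell$ now embeds $S/J^\ell$ in a direct sum of copies of $S/\fraka^\ell$. Hence all associated primes of $S/J^\ell$ have height $g$, and none is embedded.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The minimal primes of the initial ideal}\label{sec:primes}
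%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From here on we work with maximal minors, in the following notation.

\begin{setup}\label{setup:minors}
Let $X=(x_{i,j})$ be an $m\times n$ matrix of indeterminates with $1\leq m\leq n$, and put $g=n-m+1$. List the $m$-minors of $X$ as $\Delta_1,\dots,\Delta_\eta$, so that for $j\leq g$ the minor $\Delta_j$ uses the columns $j,\dots,j+m-1$. Let $Y=(Y_{j,k})$ be a $g\times\eta$ matrix of new indeterminates, and set
\[S=K[X,Y],\qquad I=(\Delta_1,\dots,\Delta_\eta)\subset S,\qquad a_j=\sum_{k=1}^\eta Y_{j,k}\Delta_k\quad(1\leq j\leq g).\]
The ideal $I$ has height $g$, and $J=(a_1,\dots,a_g):I$ is its \emph{generic link}.

Choose a term order on $K[X]$ for which the leading monomial of each minor is its antidiagonal. As in \cite{Pa, PV}, extend it to $S$ by comparing the $Y$-parts of two monomials first, in a lexicographic order with $Y_{1,1}>\dots>Y_{g,g}$ as the largest variables. It is convenient to rename some variables:
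\[y_j=Y_{j,j},\qquad z_{i,j}=x_{m-i+1,\,i+j-1}\qquad(1\leq i\leq m,\ 1\leq j\leq g).\]
The maximal minors form a Gr\"obner basis for every antidiagonal order \cite{Na, St}. In the new variables, this says that
\[M=\ini(I)=(z_{1,j_1}z_{2,j_2}\cdots z_{m,j_m}\;:\;1\leq j_1\leq\dots\leq j_m\leq g).\]
The leading monomial of $a_j$ is
\[b_j=y_j\,z_{1,j}z_{2,j}\cdots z_{m,j}.\]
These monomials are pairwise coprime, so we are in Setup \ref{setup:general}. We retain its notation $\fraka$, $\frakb$, and $L=\frakb:M$.
\end{setup}

Picture the set $Z$ of all the $z_{i,j}$ as an $m\times g$ array, and partially order it by
\[z_{i,j}\prec z_{i',j'}\iff i>i'\ \text{ and }\ j<j'.\]
In words, $p\prec q$ when $q$ lies strictly northeast of $p$. By the $j$th \emph{column} we mean the set $\{y_j,z_{1,j},\dots,z_{m,j}\}$ of variables dividing $b_j$.

\begin{defn}
A \emph{transversal} is a set $T$ consisting of one variable from each column. It is \emph{residual} if it is not an antichain of $Z$, that is, if it contains some $y_j$ or two elements $p\prec q$ of $Z$.
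\end{defn}

We write $(T)$ for the prime ideal generated by $T$, so that $\frakb=\bigcap_T(T)$, the intersection being over all transversals. The next two lemmas are special cases of \cite[Theorems 1.1, 2.4]{EHM}. The proof of the first follows \cite[\S 1]{FGH}.

\begin{lem}\label{lem:transversal}
A transversal $T$ is residual if and only if $M\not\subset(T)$.
\end{lem}

\begin{proof}
If $y_j\in T$, then the generator $z_{1,j}\cdots z_{m,j}$ of $M$ is not in $(T)$. If $T$ contains $z_{i,j}\prec z_{i',j'}$, then the generator $z_{1,j}\cdots z_{i-1,j}\,z_{i,j'}\cdots z_{m,j'}$ is not in $(T)$.

If $T$ is not residual, then $T=\{z_{f(1),1},\dots,z_{f(g),g}\}$ with $f$ weakly increasing. Given $j_1\leq\dots\leq j_m$, the weakly increasing self-map $i\mapsto f(j_i)$ of $\{1,\dots,m\}$ has a fixed point $i$. Then $z_{i,j_i}\in T$. Thus every generator of $M$ lies in $(T)$.
\end{proof}

\begin{lem}\label{lem:CM}
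The ring $S/M$ is Cohen--Macaulay.
\end{lem}

\begin{proof}
There are $\binom{n}{g}$ weakly increasing maps from $\{1,\dots,g\}$ to $\{1,\dots,m\}$. By Lemma \ref{lem:transversal}, each gives a prime of height $g$ containing $M$, so $S/M$ has multiplicity at least $\binom ng$. Now go modulo the $z_{i,j}-z_{1,j}$ with $i>1$ and the variables outside $Z$. These are $\dim S-g$ linear forms, and they reduce $S/M$ to $K[t_1,\dots,t_g]/(t_1,\dots,t_g)^m$, which has length $\binom ng$. A standard graded algebra is Cohen--Macaulay if it has a linear system of parameters whose colength is at most the multiplicity \cite[\S 4.7]{BH}.
\end{proof}

\begin{thm}\label{thm:initial}
We have
\[\ini(J)=L=\bigcap_{T\text{ residual}}(T).\]
In particular, $\ini(J)$ is squarefree and $J$ is radical. For every antichain $D$ of $Z$, the ideal $L$ contains the monomial
\[u_D=y_1\cdots y_g\prod_{p\in Z\setminus D}p.\]
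\end{thm}

\begin{proof}
The first equality follows from Lemmas \ref{lem:hilbert}(2) and \ref{lem:CM}. Since $\frakb:M$ is the intersection of those primes $(T)$ which do not contain $M$, the second follows from Lemma \ref{lem:transversal}. If $T$ is a transversal with $u_D\notin(T)$, then $T\subset D$, so $T$ is not residual.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The symbolic powers are the ordinary powers}\label{sec:powers}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We continue with Setup \ref{setup:minors}. By Theorem \ref{thm:initial}, $L^{(\ell)}$ is the intersection of the ideals $(T)^\ell$ with $T$ residual. So if $e(v)$ denotes the exponent of the variable $v$ in a monomial $w$, then $w\in L^{(\ell)}$ if and only if
\begin{equation}\label{eq:order}
\sum_{v\in T}e(v)\geq\ell\qquad\text{for every residual transversal }T.
\end{equation}

\begin{thm}\label{thm:main}
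Every monomial in $L^{(\ell)}$ is divisible by a product of $\ell$ monomials, each of the form $b_j$ or $u_D$. Consequently, $\ini(J)^{(\ell)}=\ini(J)^\ell$ for all $\ell\geq1$.
\end{thm}

\begin{proof}
We use induction on $\ell$, the case $\ell=0$ being trivial. Let $\ell\geq1$ and let $w$ satisfy \eqref{eq:order}. A transversal contains exactly one variable of each $b_j$. So if some $b_j$ divides $w$, then $w/b_j$ satisfies \eqref{eq:order} with $\ell-1$ in place of $\ell$, and induction applies.

We may therefore assume that each column contains a variable of exponent $0$. Use these variables to complete $\{y_j\}$, or a pair $p\prec q$, to a transversal. That transversal is residual, so \eqref{eq:order} gives
\begin{equation}\label{eq:pairs}
e(y_j)\geq\ell\quad\text{for all }j,\qquad\qquad e(p)+e(q)\geq\ell\quad\text{whenever }p\prec q.
\end{equation}

We claim that $Q=\{p\in Z:e(p)<\ell\}$ contains no chain $p\prec q\prec r$. Given such a chain, let $v$ be a variable of exponent $0$ in the column of $q$. It lies in $Z$ by \eqref{eq:pairs}. If $v$ is equal to $q$ or above it, then $p\prec v$. If $v$ is below $q$, then $v\prec r$. Both contradict \eqref{eq:pairs}, because $e(p)<\ell$ and $e(r)<\ell$.

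Hence $Q$ is the disjoint union of two antichains, namely the set $Q'$ of its minimal elements and $Q''=Q\setminus Q'$. For $k=1,\dots,\ell$, put
\[D_k=\{p\in Q':e(p)<k\}\;\cup\;\{q\in Q'':e(q)\leq\ell-k\}.\]
An element $p$ of the first set and an element $q$ of the second satisfy $e(p)+e(q)<\ell$, so they are incomparable by \eqref{eq:pairs}. Thus $D_k$ is an antichain. Each $p\in Q$ is missing from exactly $e(p)$ of the sets $D_1,\dots,D_\ell$, and so has exponent $e(p)$ in $u_{D_1}\cdots u_{D_\ell}$. The other variables of this product are the $y_j$ and the elements of $Z\setminus Q$. They have exponent $\ell$ in the product and at least $\ell$ in $w$. Therefore $u_{D_1}\cdots u_{D_\ell}$ divides $w$.

The last assertion follows because the $b_j$ and the $u_D$ lie in $L=\ini(J)$.
\end{proof}

\begin{cor}\label{cor:main}
For all $\ell\geq 1$, we have $J^{(\ell)}=J^\ell$ and $\ini(J^\ell)=\ini(J)^\ell$.
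\end{cor}

\begin{proof}
Let $T$ be residual. The ideal $(T)^\ell$ is $(T)$-primary and contains $\frakb^\ell$, while $M\not\subset(T)$. So $\frakb^\ell:M^\ell\subset(T)^\ell$. Intersecting over all such $T$ gives $\frakb^\ell:M^\ell\subset L^{(\ell)}=L^\ell$. By Lemma \ref{lem:CM}, Proposition \ref{prop:reduction} applies.
\end{proof}

This completes the proof of the two theorems in the introduction. We close with an illustration and two remarks.

\begin{exa}
Let $m=3$, $n=5$, and $\ell=2$. Let $w$ be $(y_1y_2y_3)^2$ times the monomial in $Z$ whose exponents form the array on the left:
\[
\begin{pmatrix}0&1&2\\1&0&1\\2&1&0\end{pmatrix}
=\begin{pmatrix}0&0&1\\1&0&0\\1&1&0\end{pmatrix}
+\begin{pmatrix}0&1&1\\0&0&1\\1&0&0\end{pmatrix}.
\]
Here $Q=Z\setminus\{z_{1,3},z_{3,1}\}$ and $Q''=\{z_{1,2},z_{2,3}\}$. The antichains $D_1$ and $D_2$ are the positions of the zeros in the two arrays on the right, and $w=u_{D_1}u_{D_2}$.
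\end{exa}

\begin{rmk}
The case $\ell=1$ of Theorem \ref{thm:main} shows that $\ini(J)$ is generated by the $b_j$ and the $u_D$ with $D$ a maximal antichain. The maximal antichains of $Z$ are the $\binom{n-1}{m-1}$ lattice paths from $z_{1,1}$ to $z_{m,g}$ with steps going down or to the right. This recovers the list of generators in \cite[Theorem 3.4]{PV}.
\end{rmk}

\begin{rmk}
In \cite[\S 5]{PV}, the two theorems are applied to the blowup algebras of $J$. For instance, the initial algebra of the Rees algebra of $J$ is $\bigoplus_\ell L^\ell=\bigoplus_\ell L^{(\ell)}$, which is finitely generated and normal. Pandey and Varbaro deduce from this that the Rees algebra of $J$ is a Cohen--Macaulay normal domain. They go on to prove, by a separate argument which we do not revisit, that it is strongly $F$-regular over an $F$-finite field of positive characteristic.
\end{rmk}

\end{document}
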